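\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SM}{(\mathbb{S},\mathbb{M})}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\hy}{\hat{y}}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Lam}{\operatorname{Lam}}
\newcommand{\decirr}{\operatorname{decIrr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
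\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}

\title[Laminations and components via a dimension count]
{Laminations and generically $\tau$-reduced components via a
dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gei{\ss}, Labardini-Fragoso and Schr\"oer proved that the laminations
of an unpunctured marked surface parametrize the generically
$\tau$-reduced decorated components of the associated Jacobian algebra.
They deduced that the bangle functions are the generic
Caldero-Chapoton functions.
We give a short proof of both results.
A dimension count in one triangle shows that the failure of a component
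to be generically $\tau$-reduced is a number of crossings, and this
yields the bijection.
A tangent space argument identifies the generic modules.
Neither the classification of string and band modules nor the
description of their homomorphisms is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

\section{Introduction and main results}\label{sec:intro}

\subsection{Overview}
The main theorem of \cite{GLFS} matches the laminations of an
unpunctured marked surface with certain irreducible components of
schemes of modules.
The proof given there works one indecomposable module at a time.
It compares intersections of curves with the spaces
$\Hom_A(M,\tau_A(N))$ and then assembles components from their
indecomposable summands.

In this article we work one triangle at a time, and we treat a
lamination as a whole.
Both sides of the correspondence have the same integer coordinates.
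For a component these are the dimensions of the spaces and the ranks of
the arrows.
For a lamination they are the numbers of points on the arcs of a
triangulation and the numbers of segments in the corners of its
triangles.
We show that being generically $\tau$-reduced and having no crossings
are expressed by the same quadratic equation in these coordinates.

\subsection{Laminations and components}
Throughout, $K$ is an algebraically closed field.
Let $\mathbb S$ be a compact connected oriented surface with non-empty
boundary, and let $\mathbb M\subset\partial\mathbb S$ be a finite set
meeting each boundary component.
Discs with at most three marked points are excluded.
A \emph{lamination} is a finite multiset of homotopy classes of arcs and
non-contractible simple loops, any two of which can be drawn disjointly
away from $\mathbb M$.
We write $\Lam\SM$ for the set of laminations.

Fix a triangulation $T$ with arcs $\tau_1,\ldots,\tau_n$.
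The three sides of a triangle are distinct, and we number them clockwise
by $k\in\Z/3$.
The quiver $Q$ has one vertex for each arc.
Each triangle contributes an arrow from its side $k$ to its side $k+1$
whenever both sides are arcs.
The Jacobian algebra $A_T$ is the quotient of $KQ$ by the paths of
length $2$ whose two arrows come from the same triangle.

Let $\decirr^\tau(A_T)$ be the set of generically $\tau$-reduced
decorated components.
To a curve $\gamma$ of a lamination one attaches a decorated module
$\cM_\gamma$.
It is a negative simple if $\gamma\in T$, a string module if $\gamma$ is
any other arc, and a band module depending on a parameter in $K^*$ if
$\gamma$ is a loop.
The definitions are recalled in Sections~\ref{sec:formula}
and~\ref{sec:lam}.
The following is \cite[Theorem~1.7]{GLFS}, together with the refinements
proved in \cite[Section~10]{GLFS}.

\begin{Thm}\label{thm:main}
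There is a bijection
$$
\eta_T\colon\Lam\SM\to\decirr^\tau(A_T)
$$
such that for each lamination $L=\{\gamma_1,\ldots,\gamma_m\}$, listed
with multiplicities, the following hold:
\begin{itemize}
\item[(i)]
The decorated modules isomorphic to
$\cM_{\gamma_1}\oplus\cdots\oplus\cM_{\gamma_m}$, for some choice of
the band parameters, form a dense subset of $\eta_T(L)$.
\item[(ii)]
$\eta_T(L)=\overline{\eta_T(\gamma_1)\oplus\cdots\oplus\eta_T(\gamma_m)}$.
\item[(iii)]
The generic $g$-vector of $\eta_T(L)$ is the vector $\bs_T(L)$ of shear
coordinates of $L$.
\end{itemize}
\end{Thm}

\subsection{Bangle functions}
Let $X_L$ be the bangle function with principal coefficients which
Musiker, Schiffler and Williams \cite{MSW} attach to $L$.
Let $\CC(Z)$ be the generic value of the Caldero-Chapoton function on a
decorated component $Z$.
The next result is \cite[Theorem~1.8]{GLFS}, in the stronger form of
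\cite[Theorem~11.9]{GLFS}.

\begin{Thm}\label{thm:bangle}
Let $K=\C$.
Then $X_L=\CC(\eta_T(L))$ for all $L\in\Lam\SM$.
In particular, the bangle functions are exactly the generic
Caldero-Chapoton functions, both with principal coefficients and
without coefficients.
\end{Thm}

\subsection{Further consequences}
Our computations also give short proofs of the remaining main results of
\cite{GLFS} on the algebras $A_T$, namely Theorems~1.1, 1.3 and~1.4
there.
The last of these is obtained for arbitrary basic algebras, which
answers a question raised after its statement in \cite{GLFS}.
We do not discuss the results of \cite{GLFS} on general gentle algebras.

\subsection{Relation to earlier work}
The proof of Theorem~\ref{thm:main} in \cite{GLFS} uses the
classification of modules over string algebras \cite{BR}, bases of their
homomorphism spaces \cite{CB,K}, the description of $\tau_A$ as a
rotation of curves \cite{BZ}, and the decomposition theorem of
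\cite{CLFS}.
Gei{\ss}, Labardini-Fragoso and Wilson \cite{GLFW1,GLFW2} extended
Theorem~\ref{thm:main} and the coefficient-free case of
Theorem~\ref{thm:bangle} to punctured surfaces.
They use homomorphisms over skewed-gentle algebras and mutations of
quivers with potential.
None of these tools appears below.
Apart from basic algebraic geometry and homological algebra, we need
only the normal form of curves with respect to a triangulation, and the
fact that passing to the fixed points of a $\C^*$-action preserves the
Euler characteristic.

Several of our ingredients are known.
The splitting of module schemes into schemes of complexes is used in
\cite{C,GLFS}.
Normal coordinates of curves are classical, see for example \cite{Mo},
and they are applied to $\tau$-rigid modules in \cite{FG}.
The closest precedent for Theorem~\ref{thm:main}(i) is due to Carroll
\cite{C}.
For gentle algebras admitting a colouring, he builds generic modules
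from \emph{up-and-down graphs}, and he proves genericity by computing
extension groups from projective resolutions.
Our quivers $\Gamma_L$ are the surface version of these graphs.
The two lemmas in Section~\ref{sec:bangle} are known from \cite{MSW} and
\cite{CI,H}, and we include short direct proofs.
What is new here is the crossing formula in Proposition~\ref{prop:defect}
and the proof of Proposition~\ref{prop:dense}.

\subsection{Structure of the article}
Section~\ref{sec:formula} contains a dimension formula for basic
algebras.
In Section~\ref{sec:strata} we evaluate it for $A_T$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:lam}, and
Theorem~\ref{thm:bangle} in Section~\ref{sec:bangle}.
The further consequences are collected in Section~\ref{sec:further}, and
Section~\ref{sec:example} contains two examples.

\section{A dimension formula}\label{sec:formula}

In this section $A=KQ/I$ is any basic algebra with vertices
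$1,\ldots,n$, and $\rho$ is a finite set of relations generating the
admissible ideal $I$.
Paths are composed from right to left.

\subsection{Generically $\tau$-reduced components}
Let $\md(A,\bd)$ be the scheme of modules with dimension vector $\bd$.
The orbit $\cO_M$ of a module under $\GL_\bd=\prod_i\GL_{d_i}(K)$ has
dimension $\sum_i d_i^2-\dim\End_A(M)$.
Given a minimal projective presentation $P^1\to P^0\to M\to 0$, let
$g_i(M)$ be the multiplicity of the $i$th indecomposable projective in
$P^1$ minus its multiplicity in $P^0$.
This defines the \emph{$g$-vector} $\bg(M)$.

A \emph{decorated module} is a pair $(M,\bv)$ with $\bv\in\N^n$.
Its $g$-vector is $\bg(M)+\bv$.
The \emph{negative simples} are the pairs $(0,\be_i)$, where $\be_i$ is
the $i$th unit vector.
A \emph{decorated component} is a pair $(Z,\bv)$, where $Z$ is an
irreducible component of some $\md(A,\bd)$.
For generic $M\in Z$ put
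$$
c_A(Z):=\dim Z-\dim\cO_M,\qquad
h_A(Z):=\dim\Hom_A(M,\tau_A(M)).
$$
The generic value of $\dim\Ext^1_A(M,M)$ lies between these two numbers,
by Voigt's Lemma and the Auslander-Reiten formula, see \cite{GLS}.
In particular, $c_A(Z)\le h_A(Z)$.
The component $Z$ is \emph{generically $\tau$-reduced} if
$c_A(Z)=h_A(Z)$, and the decorated component $(Z,\bv)$ is called so if
in addition $\bd\cdot\bv=0$.
(The name \emph{generically $\tau$-regular} is also in use \cite{BS}.)

\subsection{The formula}
Write each $\omega\in\rho$ ending in $i$ as
$\omega=\sum_{t(a)=i}a\,\omega_a$, where $a$ runs over arrows.
The elements $\omega_a$ define a linear map
$$
\partial_i(M)\colon
\bigoplus_{\omega\in\rho,\ t(\omega)=i}M_{s(\omega)}\longrightarrow
\bigoplus_{t(a)=i}M_{s(a)}.
$$

\begin{Lem}\label{lem:formula}
Let $M\in\md(A,\bd)$, and let $Z$ be a component of $\md(A,\bd)$.
\begin{itemize}
\item[(i)]
$g_i(M)=\dim\Cok\partial_i(M)-d_i$.
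\item[(ii)]
If $M$ is generic in $Z$, then
$$
h_A(Z)-c_A(Z)=\sum_i d_i\dim\Cok\partial_i(M)-\dim Z.
$$
\end{itemize}
\end{Lem}

\begin{proof}
(i): The simple right module $S$ at $i$ has the standard partial
resolution
$$
\bigoplus_{t(\omega)=i}e_{s(\omega)}A\to
\bigoplus_{t(a)=i}e_{s(a)}A\to e_iA\to S\to 0.
$$
Tensoring with $M$ gives a three-term complex whose first map is
$\partial_i(M)$ and whose last term is $M_i$.
Hence $g_i(M)=\dim\Tor_1^A(S,M)-\dim\Tor_0^A(S,M)$ equals
$\dim\Cok\partial_i(M)-d_i$.

(ii): By definition, $\tau_A(M)$ is the kernel of $\nu P^1\to\nu P^0$,
where $\nu$ is the Nakayama functor.
Thus $\Hom_A(M,\tau_A(M))$ is dual to the cokernel of
$\Hom_A(P^0,M)\to\Hom_A(P^1,M)$.
The kernel of this map is $\End_A(M)$, so
\begin{equation}\label{eq:AR}
\dim\Hom_A(M,\tau_A(M))=\dim\End_A(M)+\bg(M)\cdot\bd.
\end{equation}
Now subtract $c_A(Z)=\dim Z-\sum_i d_i^2+\dim\End_A(M)$ and use (i).
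\end{proof}

Equation~\eqref{eq:AR} goes back to Auslander and Reiten \cite{AR}.
For Jacobian algebras, the dual of (i) can be found in
\cite[Section~10]{DWZ}.

\section{Generically $\tau$-reduced components for $A_T$}
\label{sec:strata}

From now on $A=A_T$.

\subsection{Rank strata}
For an $A$-module $M$ we put the zero space on each boundary segment.
Then $M$ restricts on each triangle $\Delta$ to a $\Z/3$-graded complex
$M_\Delta$.
Let $d_k$ be the dimension at side $k$, let $r_k$ be the rank of the map
from side $k$ to side $k+1$, and let
$$
q_k:=d_k-r_k-r_{k-1}\ge 0
$$
be the dimension of the homology at side $k$.
We suppress $\Delta$ from this notation.
The index $k$ always refers to a side of a triangle, and the index $i$
to an arc.

A \emph{rank function} for $\bd$ is a family $r$ of numbers $r_k\in\N$,
three for each triangle, such that all $q_k$ are non-negative.
Let $\cR(\bd,r)\subseteq\md(A,\bd)$ be the locally closed set of modules
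with these ranks.
Each arrow and each relation belongs to a single triangle.
Therefore $\md(A,\bd)$ is a product of schemes of complexes, one for
each triangle, and the group
$$
H:=\prod_\Delta\prod_{k\in\Z/3}\GL_{d_k}(K)
$$
acts on it.
Each arc occurs twice in $H$, and $\GL_\bd$ is the diagonal subgroup.
A complex is determined up to isomorphism by its dimensions and ranks.
So $\cR(\bd,r)$ is one $H$-orbit, and in particular it is irreducible.

To specify a complex with given ranks, we choose the image and the
kernel at each side, and then three isomorphisms.
This gives
\begin{equation}\label{eq:dim}
\begin{split}
\dim\cR(\bd,r)
&=\sum_{\Delta,k}\bigl(r_{k-1}q_k+r_{k-1}r_k+q_kr_k+r_k^2\bigr)\\
&=\sum_{\Delta,k}r_k(d_{k+1}+q_k).
\end{split}
\end{equation}

Let $\tau_i$ be side $k$ of $\Delta$.
The contribution of $\Delta$ to $\partial_i(M)$ is the map from side
$k-2$ to side $k-1$, whose cokernel has dimension $r_{k-1}+q_{k-1}$.
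By Lemma~\ref{lem:formula}(i), each $M\in\cR(\bd,r)$ satisfies
\begin{equation}\label{eq:g}
g_i(M)+d_i=\dim\Cok\partial_i(M)
=\sum_{(\Delta,k)=\tau_i}(r_{k-1}+q_{k-1}).
\end{equation}
The sum runs over the two occurrences of $\tau_i$ as a side of a
triangle.

\subsection{The crossing formula}
Define
$$
\delta(\bd,r):=\sum_{\Delta,k}q_k(q_{k+1}+r_{k+1}).
$$
We call $(\bd,r,\bv)$ \emph{admissible} if $r$ is a rank function for
$\bd$, $\delta(\bd,r)=0$ and $\bd\cdot\bv=0$.

\begin{Prop}\label{prop:defect}
Each component $Z$ of $\md(A,\bd)$ is the closure of a unique stratum
$\cR(\bd,r)$, and
$$
h_A(Z)-c_A(Z)=\delta(\bd,r).
$$
The map $(\bd,r,\bv)\mapsto(\overline{\cR(\bd,r)},\bv)$ is a bijection
from the set of admissible triples to $\decirr^\tau(A)$.
\end{Prop}

\begin{proof}
The first claim holds since the strata form a finite partition into
irreducible locally closed sets.
Inserting \eqref{eq:dim} and \eqref{eq:g} into
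Lemma~\ref{lem:formula}(ii), we get
\begin{align*}
h_A(Z)-c_A(Z)
&=\sum_{\Delta,k}\bigl(d_{k+1}(r_k+q_k)-r_k(d_{k+1}+q_k)\bigr)\\
&=\sum_{\Delta,k}q_k(d_{k+1}-r_k)=\delta(\bd,r).
\end{align*}
It remains to see that $\overline{\cR(\bd,r)}$ is a component whenever
$\delta(\bd,r)=0$.
In this case $q_k=0$ or $q_{k+1}=0$ for all $\Delta$ and $k$.
So no $r_k$ can be increased, and $r$ is a maximal rank function.
By semicontinuity of ranks the irreducible set $\cR(\bd,r)$ is open, and
the claim follows.
\end{proof}

\section{Laminations and generic modules}\label{sec:lam}

\subsection{Normal coordinates}
A \emph{corner segment} in a triangle joins interior points of two
different sides.
We always direct it from side $k$ to side $k+1$.
A \emph{terminal segment} joins an interior point of a side to the
opposite vertex.
An arc or loop is \emph{normal} if $T$ cuts it into segments of these
two kinds.
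We use two standard facts.
\begin{itemize}
\item[(N1)]
A lamination can be drawn without crossings in such a way that each of
its curves is normal or is an arc of $T$.
\item[(N2)]
A simple normal curve is an arc not in $T$ or a non-contractible loop.
The sequence of sides and triangles which it traverses depends only on
its homotopy class, up to reversal and, for loops, rotation.
\end{itemize}
For (N1), glue $\mathbb S\setminus\mathbb M$ from ideal hyperbolic
triangles, take geodesic representatives, and use nearby parallel copies
for multiple curves, compare \cite[Section~1.2]{FM}.
For (N2), note that the dual graph of $T$ lifts to a tree in the
universal cover.
A normal curve lifts to a path without backtracking, so the lift crosses
exactly those lifted arcs which separate its two ends.

Draw $L$ as in (N1).
Let $v_i$ be the multiplicity of $\tau_i$ in $L$, and let $d_i$ be the
number of points in which the normal curves cross $\tau_i$.
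In each triangle let $r_k$ be the number of corner segments from side
$k$ to side $k+1$.
Then $q_k$ is the number of terminal segments at side $k$, see
Figure~\ref{fig:triangle}.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\draw (0,0)--(5,0)--(2.5,3)--cycle;
\fill (0,0) circle(.06) (5,0) circle(.06) (2.5,3) circle(.06);
\draw[thick,red,->] (0.8,0)--(0.5,0.6);
\draw[thick,red,->] (1.6,0)--(1,1.2);
\draw[thick,red] (2.5,0)--(2.5,3);
\draw[thick,red,->] (4,1.2)--(3.4,0);
\draw[thick,red,->] (4.5,0.6)--(4.2,0);
\node[below] at (1.2,0) {$r_k$};
\node[below] at (2.5,0) {$q_k$};
\node[below] at (3.8,0) {$r_{k-1}$};
\node[left] at (1.4,1.9) {side $k+1$};
\node[right] at (3.6,1.9) {side $k-1$};
\end{tikzpicture}
\caption{The three groups of points on side $k$}\label{fig:triangle}
\end{figure}

\begin{Prop}\label{prop:normal}
The map $L\mapsto(\bd,r,\bv)$ is a bijection from $\Lam\SM$ to the set
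of admissible triples.
\end{Prop}

\begin{proof}
The map is well defined by (N2).
A terminal segment at side $k$ must cross the terminal segments at the
other two sides, and also the corner segments from side $k+1$ to side
$k+2$.
No other crossings are forced.
Thus $\delta(\bd,r)$ is the number of forced crossings.
If it is zero, mark $d_i$ points on each $\tau_i$.
In each triangle the prescribed segments can then be attached to these
points without crossings, and in only one way up to isotopy.
By (N2) they join up to a lamination.
Copies of $\tau_i$ can be added exactly when $d_i=0$.
\end{proof}

Propositions~\ref{prop:defect} and~\ref{prop:normal} already yield the
desired bijection
$$
\eta_T(L):=(\overline{\cR(\bd,r)},\bv).
$$

\subsection{The modules of a lamination}
Fix a drawing of $L$ as in (N1), with coordinates $(\bd,r,\bv)$.
Let $B$ be the set of points in which its normal curves cross $T$.
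Let $\Gamma_L$ be the quiver with vertex set $B$ whose arrows are the
corner segments.
There is an obvious morphism $\Gamma_L\to Q$.

Choose a scalar $\lambda_\sigma\in K^*$ for each corner segment
$\sigma$.
The module $M_L(\lambda)$ has the basis $B\cap\tau_i$ at the vertex $i$.
An arrow $a$ of $Q$ sends $b$ to $\lambda_\sigma b'$ if there is a
segment $\sigma\colon b\to b'$ over $a$, and to $0$ otherwise.
A point meets only one segment in each adjacent triangle, so the
relations hold and $M_L(\lambda)\in\cR(\bd,r)$.

The decorated module $(M_L(\lambda),\bv)$ is a direct sum with one
summand $\cM_\gamma$ for each curve $\gamma$ of $L$.
These are the modules attached to curves in \cite{ABCP,GLFS}.
Along an arc, all $\lambda_\sigma$ can be made $1$ by rescaling the
basis.
Along an oriented loop $\gamma$ there remains the band parameter
$$
\hol(\gamma):=\prod_{\sigma\subset\gamma}\lambda_\sigma^{\pm1},
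$$
where the sign is $+$ if $\gamma$ follows the direction of $\sigma$.

\subsection{Parallel strands}
Suppose that we enter a triangle $\Delta$ through its side $k$.
From left to right, the points of $B$ on this side form three groups:
the starting points of segments to side $k+1$, the ends of terminal
segments, and the end points of segments from side $k-1$.

A \emph{pair} $(\Delta;b,b')$ consists of two points of $B$ on one side
of $\Delta$, with $b$ to the left of $b'$ as we enter.
It is \emph{parallel} if both points lie in the first group or both lie
in the last group.
In this case we follow the two segments to points $b_1,b_1'$ and enter
the next triangle $\Delta_1$.
The segments do not cross, so $(\Delta_1;b_1,b_1')$ is again a pair,
which we call the \emph{successor}.
Different pairs have different successors.
So by taking successors we either reach a non-parallel pair or return to
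the initial pair.
In the second case we call the pair \emph{periodic}.

\begin{Lem}\label{lem:periodic}
The two points of a periodic pair travel along different oriented loops
of the drawing.
\end{Lem}

\begin{proof}
Suppose that both travel along the oriented loop $\gamma$.
Among the points where $\gamma$ enters $\Delta$ through the given side,
take the rightmost one.
At some time the left point of the pair arrives there.
Its partner is then such a point further to the right, a contradiction.
\end{proof}

\subsection{Density}

\begin{Prop}\label{prop:dense}
The union of the orbits $\cO_{M_L(\lambda)}$ is dense in $\cR(\bd,r)$.
\end{Prop}

\begin{proof}
Let $M=M_L(\lambda)$, with $\lambda$ to be chosen below.
Let $D\subseteq H$ be the torus of diagonal matrices, and let
$S=\prod_\Delta\Aut(M_\Delta)\subseteq H$ be the stabilizer of $M$.
The orbit $D.M$ consists of modules of the form $M_L(\lambda')$, and
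$H.M=\cR(\bd,r)$.
So it suffices to show that the multiplication
$\GL_\bd\times D\times S\to H$ is dominant.
These groups are smooth and connected.
Hence it is enough that the differential at the identity is surjective,
that is, that
$$
W:=\Lie(\GL_\bd)+\Lie(D)+\bigoplus_\Delta\End(M_\Delta)
$$
is all of $\Lie(H)$.

For points $b,b'$ on one side of $\Delta$, let
$E_\Delta(b,b')\in\Lie(H)$ be the matrix unit sending $b$ to $b'$ in the
factor given by that side of $\Delta$.
These elements form a basis.
Modulo $W$ we have
$$
E_\Delta(b,b)\equiv0,\qquad E_\Delta(b,b')\equiv-E_{\Delta'}(b,b'),
$$
where $\Delta'$ is the other triangle at the same arc.
Left and right are interchanged when $\Delta$ is replaced by $\Delta'$.
So we only need to show that $E_\Delta(b,b')\equiv0$ for each pair
$(\Delta;b,b')$.

If the pair is not parallel, then $b$ is not in the last group and $b'$
is not in the first group.
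Thus $E_\Delta(b,b')$ kills the image of the incoming map, and its image
is killed by the outgoing map.
So it is an endomorphism of $M_\Delta$, and $E_\Delta(b,b')\equiv0$.

If the pair is parallel, its segments $\sigma$ and $\sigma'$ span
isomorphic direct summands of $M_\Delta$.
An isomorphism between them is the endomorphism
$$
E_\Delta(b,b')+(\lambda_{\sigma'}/\lambda_\sigma)^{\pm1}E_\Delta(b_1,b_1')
$$
of $M_\Delta$, where the sign is $+$ for the first group and $-$ for the
last group.
Therefore
$$
E_\Delta(b,b')\equiv
(\lambda_{\sigma'}/\lambda_\sigma)^{\pm1}E_{\Delta_1}(b_1,b_1').
$$
By iteration, this settles all pairs which are not periodic.
For a periodic pair, travelling along the oriented loops $\gamma$ and
$\gamma'$, we get
$$
E_\Delta(b,b')\equiv
\frac{\hol(\gamma')^{p'}}{\hol(\gamma)^{p}}\,E_\Delta(b,b')
$$
for some $p,p'\ge1$.
By Lemma~\ref{lem:periodic} the loops $\gamma$ and $\gamma'$ are
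disjoint or oppositely oriented.
In both cases the coefficient is a non-constant Laurent monomial in the
$\lambda_\sigma$.
Choose $\lambda$ such that none of these finitely many monomials takes
the value $1$.
Then $W=\Lie(H)$.
\end{proof}

\subsection{Shear coordinates}
We recall the definition from \cite[Section~12]{FT}, with the
conventions of \cite{GLFS}.
Slide both ends of each arc of $L$ into the adjacent boundary segment,
turning left as the arc approaches its marked point.
After this, $T$ cuts all curves into corner segments.
A crossing with $\tau_i$ counts $+1$ if both adjacent segments point
towards it, $-1$ if both point away from it, and $0$ otherwise.
The $i$th entry of $\bs_T(L)$ is the sum of these contributions.

\begin{Lem}\label{lem:shear}
We have $\bs_T(L)=\bg(M)+\bv$ for all $M\in\cR(\bd,r)$.
\end{Lem}

\begin{proof}
Each crossing contributes the number of segments pointing towards it,
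minus $1$.
A terminal segment at side $k-1$ is replaced by a corner segment from
side $k-1$ to side $k$, followed by segments which go around the marked
point until they reach the boundary.
The latter keep the marked point on their right, so they are directed
against the direction of travel.
Hence the first new crossing, which lies on side $k$ if that side is an
arc, contributes $1$, and the other new crossings contribute $0$.
No new segment points towards an old crossing, so the old crossings on
$\tau_i$ contribute $\sum_{(\Delta,k)=\tau_i}r_{k-1}-d_i$.
The new ones contribute $\sum_{(\Delta,k)=\tau_i}q_{k-1}$.
By \eqref{eq:g} the total is $g_i(M)$.

Finally, a shifted copy of $\tau_i$ crosses $\tau_i$ once, and all its
segments are directed towards this crossing.
So it contributes $\be_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The map $\eta_T$ is bijective by Propositions~\ref{prop:defect}
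and~\ref{prop:normal}.
Part (i) is Proposition~\ref{prop:dense}, and part (iii) is
Lemma~\ref{lem:shear}.
For (ii), recall that $\eta_T(\gamma_1)\oplus\cdots\oplus\eta_T(\gamma_m)$
is the image of $\GL_\bd\times\prod_j\eta_T(\gamma_j)$ under the
morphism which forms the direct sum and conjugates it.
By (i) for the single curves $\gamma_j$, this image has the same closure
as the set described in (i) for $L$.
That closure is $\eta_T(L)$.
\qed

\section{Bangle functions are generic}\label{sec:bangle}

In this section $K=\C$.
We keep the notation of Section~\ref{sec:lam}.

\subsection{Caldero-Chapoton functions}
Let $x_i,y_i$ be variables indexed by the arcs of $T$, and put
$$
\hy_j:=y_j\prod_{i\to j}x_i\prod_{j\to i}x_i^{-1},
$$
where the products run over arrows of $Q$.
As in \cite[Section~11]{GLFS}, define
$$
\CC(M,\bv):=x^{\bg(M)+\bv}\sum_{\be\in\N^n}\chi(\Gr^\be(M))\,\hy^\be.
$$
Here $\Gr^\be(M)$ is the projective variety of factor modules of $M$
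with dimension vector $\be$.
This function is constructible, so it has a generic value on each
decorated component.

Call $J\subseteq B$ \emph{closed} if it is closed under predecessors in
$\Gamma_L$, and let $\dimv(J):=(|J\cap\tau_i|)_i$.
We show that both sides of Theorem~\ref{thm:bangle} count closed
subsets.

\subsection{Matchings}
We recall the construction in \cite[Section~3]{MSW}.
The \emph{tile} of $b\in B\cap\tau_i$ is the $4$-cycle formed by the
sides of the quadrilateral with diagonal $\tau_i$.
For each corner segment, the tiles of its two ends are glued along the
third side of its triangle.
A normal arc gives a snake graph, for which all perfect matchings are
used.
A loop gives a band graph, for which only the \emph{good} matchings are
used.
To obtain these, undo one gluing, take a perfect matching of the
resulting snake graph which contains at least one of the two copies of
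the cut edge, and delete one such copy.

Each tile has two perfect matchings.
One of them, $P_b^0$, consists of the two sides which follow the
diagonal clockwise in their triangles.
The other one, $P_b^1$, consists of the two sides which precede it.
The minimal matching $P_-$ consists of the unglued edges of the $P_b^0$.
For a matching $P$, let $x(P)$ be the product of the variables of its
edges, with boundary segments counting as $1$.
Let $y(P)$ be the product of the variables $y_i$ of the diagonals of the
tiles enclosed by the symmetric difference $P\ominus P_-$.
Then
$$
X_L:=x^{\bv-\bd}\sum_P x(P)y(P),
$$
where $P$ runs over the choices of a matching for each normal curve
of~$L$.

The next formula follows from \cite[Sections~5 and~6]{MSW}, see also
\cite{CS}.

\begin{Lem}\label{lem:match}
For $M\in\cR(\bd,r)$ we have
$$
X_L=x^{\bg(M)+\bv}\sum_{J\text{ closed}}\hy^{\dimv(J)}.
$$
\end{Lem}

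\begin{proof}
Suppose that two graphs, each with an even number of vertices, are glued
along an edge.
By parity, a perfect matching of the result matches the two ends of this
edge either to each other or into the same graph.
So it arises from a unique pair of perfect matchings, at least one of
which contains the edge, by deleting one copy of the edge.
By induction, and by the definition of good matchings, the matchings $P$
correspond to those maps $\varepsilon\colon B\to\{0,1\}$ for which each
gluing edge lies in $P_b^{\varepsilon(b)}$ for at least one of its two
tiles.

For a segment $b\to b'$ from side $k$ to side $k+1$, the gluing edge is
side $k+2$.
It lies in $P_b^1$ and in $P_{b'}^0$.
So the condition says that $J=\varepsilon^{-1}(1)$ is closed.
The empty set gives $P_-$.
In general $P\ominus P_-$ is the sum modulo $2$ of the tiles in $J$, so
these are the enclosed tiles.
Replacing $P_b^0$ by $P_b^1$ for $b\in\tau_i$ multiplies the weight by
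$\hy_i/y_i$.
Thus $x(P)y(P)=x(P_-)\,\hy^{\dimv(J)}$.

Side $k$ of a triangle occurs $d_{k-1}$ times in the matchings $P_b^0$,
and it is deleted $r_{k-2}$ times.
The difference is $r_{k-1}+q_{k-1}$.
So $x(P_-)=x^{\bg(M)+\bd}$ by \eqref{eq:g}.
\end{proof}

\subsection{Euler characteristics}
The following lemma is a special case of \cite[Theorem~1.2]{H}.
The use of torus actions is due to Cerulli Irelli \cite{CI}, and their
iteration to Haupt \cite{H}.

\begin{Lem}\label{lem:euler}
For all $\lambda$ and $\be$, the number $\chi(\Gr^\be(M_L(\lambda)))$
counts the closed subsets $J$ with $\dimv(J)=\be$.
\end{Lem}

\begin{proof}
Write $M=M_L(\lambda)$ and $\Gamma=\Gamma_L$.
Consider factorizations $\Gamma\xrightarrow{F}Q'\to Q$ with $F$
surjective.
Then $M$ is also a representation of $Q'$: a vertex carries the span of
its fibre, and an arrow acts through the segments above it.
Let $Y_F\subseteq\Gr^\be(M)$ be the closed subvariety of quotients by
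$Q'$-subrepresentations.
If $Q'$ is the image of $\Gamma$ in $Q$, then $Y_F=\Gr^\be(M)$.
If $F$ is injective on $B$, then $Y_F$ is the finite set which we want
to count.
So assume that $F$ is not injective on $B$.
It suffices to find a factorization $F'$ through a quiver with more
vertices such that $\chi(Y_{F'})=\chi(Y_F)$.

Call $w\colon B\to\Z$ a \emph{weight} if for each segment
$\sigma\colon b\to b'$ the difference $w(b')-w(b)$ depends only on
$F(\sigma)$.
Conjugation by $b\mapsto z^{w(b)}b$ rescales the arrows of $Q'$, so we
get a $\C^*$-action on $Y_F$.
Its fixed points form $Y_{F'}$, where $F'(b)=(F(b),w(b))$ and
$F'(\sigma)=(F(\sigma),w(b))$.
Hence $\chi(Y_{F'})=\chi(Y_F)$, see \cite{BB}.
It remains to find a weight which is not constant on some fibre of $F$.

If a fibre meets two connected components of $\Gamma$, take the
indicator function of one of them.
Otherwise the components have disjoint images, and we may assume that
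$\Gamma$ is connected.
It is then a path or a cycle, with first Betti number $\beta=0$ or
$\beta=1$.
A weight is given by its value at one vertex and by one increment for
each arrow of $Q'$, subject to $\beta$ linear equations.
If all weights were constant on the fibres, we would get
$$
1+|Q'_1|-\beta\le|Q'_0|.
$$
So the first Betti number of $Q'$ would be at most $\beta$.
Now $F$ is locally injective, since the two segments at a point lie in
different triangles.
If $\beta=0$, then $Q'$ is a tree and $F$ is injective, a contradiction.
If $\beta=1$, then $Q'$ has no leaves, so it is a cycle and $F$ is a
covering.
Two points of one fibre then form a periodic pair on the same oriented
loop, contradicting Lemma~\ref{lem:periodic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bangle}}
Lemmas~\ref{lem:match} and~\ref{lem:euler} give
$\CC(M_L(\lambda),\bv)=X_L$ for all $\lambda$.
By Proposition~\ref{prop:dense}, the function $\CC$ therefore takes the
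value $X_L$ on a dense subset of $\eta_T(L)$, and so this is its generic
value.
The two sets of functions agree since $\eta_T$ is bijective.
Setting all $y_i=1$ gives the coefficient-free statement.
\qed

\section{Blocks, dimension vectors and smooth points}\label{sec:further}

The results in this section are not needed for
Theorems~\ref{thm:main} and~\ref{thm:bangle}.

\subsection{$\rho$-blocks}
Let $A=KQ/I$ and $\rho$ be as in Section~\ref{sec:formula}.
Take the finest partition of the arrows for which each relation in
$\rho$ involves only one part.
Each part, together with its relations, defines an algebra $A_j$.
These are the \emph{$\rho$-blocks} of \cite{GLFS}, apart from copies of
$K$ at isolated vertices.
The scheme $\md(A,\bd)$ is the product of the corresponding schemes for
the $A_j$.
So each component $Z$ is a product of components $Z_j$.

\begin{Cor}
For each basic algebra $A$ and each component $Z$ we have
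$$
h_A(Z)-c_A(Z)=\sum_j\bigl(h_{A_j}(Z_j)-c_{A_j}(Z_j)\bigr).
$$
Thus $Z$ is generically $\tau$-reduced if and only if all $Z_j$ are.
\end{Cor}

\begin{proof}
The map $\partial_i(M)$ is the direct sum of the corresponding maps for
the blocks, and $\dim Z=\sum_j\dim Z_j$.
Now apply Lemma~\ref{lem:formula}(ii), and recall that all summands are
non-negative.
\end{proof}

\subsection{Dimension vectors}

\begin{Cor}
Each scheme $\md(A_T,\bd)$ has at most one generically $\tau$-reduced
component.
\end{Cor}

\begin{proof}
In each triangle we have
$$
d_k-d_{k-1}-d_{k+1}=q_k-q_{k-1}-q_{k+1}-2r_{k+1}.
$$
If $\delta(\bd,r)=0$, it follows that
$q_k=\max\{0,d_k-d_{k-1}-d_{k+1}\}$.
The same equation then determines $r_{k+1}$.
\end{proof}

\subsection{Smooth points}

\begin{Cor}
A point $M$ of the scheme $\md(A_T,\bd)$ is smooth if and only if it
lies on only one component.
\end{Cor}

\begin{proof}
A smooth point of any scheme lies on only one component.
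For the converse we may treat one triangle at a time.
Let $M$ have ranks $r$.
The rank functions above $r$ are the $r+u$ with $u\in\N^3$ and
$u_k+u_{k-1}\le q_k$ for all $k$.
Each of these strata has $M$ in its closure, as one sees by putting a
differential of ranks $u$ on the semisimple summand of $M$ and scaling
it to zero.
So if $M$ lies on only one component, there is a greatest $u$, and
necessarily $u_k=\min\{q_k,q_{k+1}\}$.
The inequality at the smallest $q_k$ then forces this $q_k$ to vanish.
Say $q_3=0$.

By \eqref{eq:dim}, the component through $M$ has dimension
$$
\dim\cR(\bd,r)+u_1(q_1+q_2-u_1)=\dim\cR(\bd,r)+q_1q_2.
$$
In the category of complexes, the non-simple indecomposable summands of
$M$ are projective and injective.
So $\Ext^1(M,M)$ has dimension $\sum_kq_kq_{k+1}=q_1q_2$.
By Voigt's Lemma \cite{Ga}, this is the codimension of the tangent space
of the orbit $\cR(\bd,r)$ in the tangent space of the scheme.
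Hence $M$ is smooth.
\end{proof}

\section{Two examples}\label{sec:example}

\subsection{The hexagon}
Let $T$ consist of the three sides of an inner triangle, and let
$\bd=(1,1,1)$.
There are three components, and in each of them exactly one arrow is
non-zero.
If $r_1=1$, then $q_3=1$ and $\delta(\bd,r)=q_3r_1=1$.
So none of the components is generically $\tau$-reduced.
On the surface, the terminal segment at side $3$ has to cross the corner
segment from side $1$ to side $2$.

\subsection{The annulus}
With one marked point on each boundary component, $Q$ is the Kronecker
quiver $1\rightrightarrows2$.
Let $L$ consist of $m$ copies of the core loop.
Then $\bd=(m,m)$, and both arrows have rank $m$.
All pairs are periodic, and the proof of Proposition~\ref{prop:dense}
works as soon as the $m$ band parameters are distinct.
So the proposition says that a generic pencil of square matrices is
diagonalizable.
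For $m=1$ we have $\bs_T(L)=(-1,1)$, there are three closed subsets, and
$$
X_L=\frac{x_2}{x_1}\,(1+\hy_1+\hy_1\hy_2)
=\frac{x_2^2+y_1+y_1y_2x_1^2}{x_1x_2}.
$$

\end{document}
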